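\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\title[Semistability and automorphism groups]{On semistability and the automorphism groups of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fco}{\mathfrak{co}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
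\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\begin{abstract}
Hwang and Mok conjectured that the automorphism group of an $n$-dimensional Fano manifold of Picard number one has dimension at most $n^2+2n$, with equality only for $\pr^n$. We prove this whenever the tangent sheaf is semistable, allowing normal singularities and any Picard number. For Fano manifolds of Picard number one with semistable tangent bundle, we show that the second largest dimension is $(n+1)(n+2)/2$ and that only the quadric attains it. For reductive groups of automorphisms, the latter bound holds without semistability. No condition is imposed on the variety of minimal rational tangents.
\end{abstract}

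\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

Let $X$ be a Fano manifold of dimension $n$ and Picard number one. Hwang and Mok \cite[Conjecture 2]{HM05} conjectured that
\[
\dim\Aut(X)\leq n^2+2n,
\]
with equality only if $X\simeq\pr^n$. They proved this when the variety of minimal rational tangents $\sC_x\subset\pr(T_xX)$ at a general point is smooth, irreducible, linearly non-degenerate and linearly normal \cite[Theorem 1.3.2]{HM05}. Fu, Ou and Xie \cite{FOX} found a large gap below the conjectured maximum. If $\sC_x$ is smooth, irreducible and linearly non-degenerate, then $\dim\Aut(X)\leq n(n+1)/2$ unless $X$ is $\pr^n$, the smooth quadric $Q^n$, or $\operatorname{Gr}(2,5)$. In both works, the conditions on $\sC_x$ serve to control the vector fields which vanish to order two or more at $x$.

In this paper we drop all conditions on $\sC_x$ and assume instead that the tangent sheaf is slope semistable. Under this assumption the conjectured bound holds for a much larger class of varieties.

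\begin{thm}[{see Section \ref{normal_section}}]\label{normal_thm}
Let $X$ be a normal projective variety of dimension $n\geq 2$ and let $H$ be an ample divisor with $(-K_X\cdot H^{n-1})>0$. Assume that $T_X$ is slope semistable with respect to $H$. Then $\dim\Aut(X)\leq n^2+2n$, and equality holds if and only if $X\simeq\pr^n$. More precisely, if $X\not\simeq\pr^n$, then
\[
\dim\Aut(X)\leq n^2+n+1.
\]
\end{thm}

The last bound is attained in every dimension (Example \ref{cone_ex}). In the original setting of Hwang and Mok, it can be improved as follows.

\begin{thm}[{see Section \ref{quadric_section}}]\label{quadric_thm}
Let $X\not\simeq\pr^n$ be a Fano manifold of dimension $n$ and Picard number one whose tangent bundle is slope semistable. Then
\[
\dim\Aut(X)\leq\frac{(n+1)(n+2)}{2},
\]
and equality holds if and only if $X\simeq Q^n$.
\end{thm}

The proof has two independent parts. In the first, we filter $H^0(X,T_X)$ by the order of vanishing at a general point. Semistability forces the average order to be at most one. Since at most $n$ dimensions have order zero, at most $n$ dimensions can have order two or more. In the second, we bound the part of order exactly one. This needs no stability assumption.

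\begin{thm}[{see Theorem \ref{isotropy_thm} and Corollary \ref{reductive_cor}}]\label{introiso_thm}
Let $X\not\simeq\pr^n$ be any Fano manifold of dimension $n$ and Picard number one.
\begin{enumerate}
\item
The linear isotropy algebra of $\Aut(X)$ at a general point has dimension at most $\binom{n}{2}+1$.
\item
Every reductive subgroup of $\Aut(X)$ has dimension at most $(n+1)(n+2)/2$. If equality holds, then $X\simeq Q^n$.
\end{enumerate}
\end{thm}

\begin{remark}
The tangent bundle of a Fano manifold of Picard number one is semistable if the index is one or the dimension is at most six (see \cite{PW,Hwa98}). It can be unstable in general, by \cite{Kan}. Thus our results do not cover the full statement of Hwang and Mok. If $T_X$ is unstable and $\Aut(X)$ is not reductive, we obtain no bound on $\dim\Aut(X)$.
\end{remark}

\begin{remark}
Sums of dimensions of spaces of sections vanishing to successive orders were used by K.~Fujita \cite{Fuj16,Fuj18} to test K-stability and to bound volumes. The comparison of jets with slopes of the tangent sheaf appears in Ran and Clemens \cite{RC}. Lyu and Zhang \cite{LZ} used it to obtain the sharp bound for $h^0(X,-mK_X)$, and Proposition \ref{average_prop} is the analogue of their estimate for the tangent sheaf.

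Bounds for the linear automorphisms of smooth projective varieties are proved in \cite{FOX}. Proposition \ref{noncone_prop} applies to all varieties which are not cones. The inequality behind it is a linear counterpart of a sumset inequality of Ruzsa \cite{Ruz}.
\end{remark}

Section \ref{prelim_section} collects facts on vector fields and minimal rational curves. Section \ref{normal_section} bounds the average vanishing order and deduces Theorem \ref{normal_thm}. Section \ref{noncone_section} concerns linear automorphisms of projective varieties. It is applied to $\sC_x$ in Section \ref{isotropy_section}. Theorems \ref{quadric_thm} and \ref{introiso_thm} are completed in Section \ref{quadric_section}.

All varieties are irreducible and defined over $\C$. For a vector space $V$, we write $\pr(V)$ for the space of lines in $V$, and $\hat{Y}\subset V$ for the affine cone over $Y\subset\pr(V)$. A subvariety $Y\subset\pr(V)$ is \emph{non-degenerate} if it lies in no hyperplane. It is a \emph{cone} if there is a point $v\in Y$ such that $Y$ contains the line joining $v$ to any other point of $Y$. Given a non-degenerate quadratic form on $V$, we set $\fco(V):=\fso(V)\oplus\C\cdot\mathrm{id}$.

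\section{Preliminaries}\label{prelim_section}

\subsection{The filtration by vanishing order}

Let $X$ be a normal projective variety of dimension $n$, and let $\fg:=H^0(X,T_X)$ be the Lie algebra of $\Aut(X)$.

\begin{definition}
Let $x\in X$ be a general point and set $V:=T_xX$. For $j\geq 0$, let $\fg^j\subset\fg$ be the space of vector fields vanishing to order at least $j$ at $x$. We set
\[
\fg_j:=\fg^j/\fg^{j+1}\subset\Sym^jV^*\otimes V,\qquad r_j:=\dim\fg_j.
\]
We call $\fh:=\fg_1\subset\fgl(V)$ the \emph{linear isotropy algebra}.
\end{definition}

We have $\dim\fg=\sum_jr_j$. The space $\gr\fg:=\bigoplus_j\fg_j$ is a Lie algebra of polynomial vector fields on $V$. If $\fg\neq 0$, then $\fg_0\neq 0$, because $x$ is general.

We use two classical examples (see \cite[Chapter I]{Kob}).
\begin{itemize}
\item
The \emph{projective algebra} is $V\oplus\fgl(V)\oplus V^*\simeq\fsl_{n+1}$. Here $V^*$ consists of the products of linear forms with the Euler field.
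\item
For $n\geq 3$, the \emph{conformal algebra} is $V\oplus\fco(V)\oplus V^*\simeq\fso_{n+2}$. It contains every graded Lie algebra of polynomial vector fields whose constant part is $V$ and whose linear part is $\fco(V)$.
\end{itemize}

\begin{lemma}\label{recog_lem}
If $\gr\fg$ is the projective algebra $($resp.\ the conformal algebra$)$, then $X\simeq\pr^n$ $($resp.\ $X\simeq Q^n)$.
\end{lemma}

\begin{proof}
Choose $e\in\fg^1$ whose linear part is the Euler field. Then $\operatorname{ad}(e)$ acts on $\fg_j$ as the scalar $j-1$. These scalars are distinct, so the eigenspaces of $\operatorname{ad}(e)$ split the filtration. This gives an isomorphism of Lie algebras $\fg\simeq\gr\fg$ which sends $\fg^1$ onto $\fg_1\oplus\fg_2$.

Hence $\Aut^0(X)$ is semisimple, and the stabilizer of $x$ is a parabolic subgroup with quotient $\pr^n$ (resp.\ $Q^n$). The orbit of $x$ is complete and $n$-dimensional, so it equals $X$.
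\end{proof}

\subsection{Minimal rational curves}\label{vmrt_section}

In this subsection, $X$ is a Fano manifold of dimension $n$ and Picard number one. Fix an irreducible component $\sK$ of the normalized space of rational curves on $X$ which is dominating and has minimal degree among such components. For a general point $x$, let $\sK_x$ be the normalized space of members of $\sK$ through $x$. Let $\sC_x\subset\pr(T_xX)$ be the closure of the set of their tangent directions. Set $p:=(-K_X\cdot C)-2$ for $[C]\in\sK$.

\begin{thm}[{\cite{Kol,Keb,HM04}}]\label{tangent_thm}
The space $\sK_x$ is smooth and projective of pure dimension $p$. The tangent map $\sK_x\to\sC_x$ is a finite birational morphism.
\end{thm}

\begin{thm}[{\cite[Theorem 3.1]{Ara}, see also \cite{Hwa07}}]\label{linear_thm}
Assume that all components of $\sC_x$ are linear. Let $q\colon X'\to X$ be the finite part of the Stein factorization of the evaluation map of the universal family of $\sK$. Then there are a dense open subset $U\subset X'$ and a $\pr^{p+1}$-bundle $\varphi\colon U\to T$ such that the general members of $\sK$ are the birational images of general lines in the fibers of $\varphi$.
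\end{thm}

In this situation $X'$ is normal, and the points of $q^{-1}(x)$ correspond bijectively to the components of $\sC_x$. The component attached to a point is the projectivized image of the tangent space to the fiber of $\varphi$ at that point.

The next two lemmas are standard (cf.\ \cite{HM98,HM04}). We include their short proofs.

\begin{lemma}\label{cone_lem}
If a component $Y$ of $\sC_x$ is a cone, then $Y$ is linear.
\end{lemma}

\begin{proof}
We may assume $p\geq 1$. By Theorem \ref{tangent_thm}, the normalization $\nu\colon M\to Y$ is smooth. Set $L:=\nu^*\sO(1)$, which is ample.

The general lines through a vertex of $Y$ lift to $M$. Since $\nu$ is finite, we get a dominating family of rational curves $f\colon\pr^1\to M$ of $L$-degree one through a fixed point. For a general member, $f^*T_M$ is ample and receives a nonzero map from $T_{\pr^1}$. Hence $\deg f^*T_M\geq p+1$, and $K_M+pL$ is not nef.

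By \cite{Fuj87}, the only polarized $p$-dimensional manifold with this property is $(\pr^p,\sO(1))$. Therefore $Y$ is linear.
\end{proof}

Let $\sD^1\subset T_X$ be the saturated subsheaf whose fiber at a general point $x$ is the span of $\hat{\sC}_x$. Define $\sD^{i+1}$ to be the saturation of $\sD^i+[\sD^1,\sD^i]$.

\begin{lemma}\label{bracket_lem}
We have $\sD^i=T_X$ for $i\gg 0$.
\end{lemma}

\begin{proof}
The sheaf $\sF:=\bigcup_i\sD^i$ is a foliation. Suppose that it has corank $c>0$. A general member $C$ of $\sK$ is tangent to $\sF$. It also avoids the singular locus of $\sF$, which has codimension at least two \cite[II.3.7]{Kol}.

The Bott connection gives a holomorphic connection on the pullback of $T_X/\sF$ to the normalization of $C$. Thus $\det(T_X/\sF)$ has degree zero on $C$, and so it is trivial. This yields a nonzero holomorphic $c$-form on $X$, which is impossible on a Fano manifold.
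\end{proof}

\section{The average vanishing order of vector fields}\label{normal_section}

In this section, $X$ and $H$ satisfy the assumptions of Theorem \ref{normal_thm}.

\begin{proposition}\label{average_prop}
We have $\sum_{j\geq 1}\dim\fg^j\leq\dim\fg$. Equivalently,
\begin{equation}\label{average_eq}
\sum_{j\geq 2}(j-1)r_j\leq r_0.
\end{equation}
In particular, $\dim\fg\leq 2n+\dim\fh$.
\end{proposition}

\begin{proof}
Let $C$ be a general complete intersection curve of members of a sufficiently high multiple of $H$. It is smooth and lies in the smooth locus of $X$. By Flenner's restriction theorem \cite[Theorem 7.1.1]{HL}, the bundle $T_X|_C$ is semistable. Its slope $\mu$ is positive by assumption. In characteristic zero, tensor products and symmetric powers of semistable bundles are semistable. Hence $(\Sym^j\Omega_X\otimes T_X)|_C$ is semistable of slope $(1-j)\mu$.

Let $J^j(T_X)$ be the bundle of $j$-jets of vector fields on the smooth locus. Set $\sG^0:=\fg\otimes\sO_C$ and
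\[
\sG^{j}:=\ker\left(\fg\otimes\sO_C\to J^{j-1}(T_X)|_C\right)\qquad(j\geq 1).
\]
Since $C$ is general, $\sG^j$ has rank $\dim\fg^j$. In particular $\sG^j=0$ for $j\gg 0$. The exact sequence of jet bundles gives an injection
\[
\sG^j/\sG^{j+1}\hookrightarrow(\Sym^j\Omega_X\otimes T_X)|_C.
\]
Therefore
\[
0=\deg\sG^0=\sum_{j\geq 0}\deg(\sG^j/\sG^{j+1})\leq\mu\sum_{j\geq 0}(1-j)r_j.
\]
This is \eqref{average_eq}. Finally, $\sum_{j\geq 2}r_j\leq r_0\leq n$, so $\dim\fg\leq 2n+r_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal_thm}]
Since $\dim\Aut(\pr^n)=n^2+2n$, it suffices to assume $\dim\fg>n^2+n+1$ and show that $X\simeq\pr^n$.

Proposition \ref{average_prop} gives $\dim\fh>n^2-n+1$. Hence $\fh\cap\fsl(V)$ has codimension less than $n-1$ in $\fsl(V)$. A proper subalgebra of $\fsl_n$ has codimension at least $n-1$, so $\fh\supset\fsl(V)$. The subspace $\fg_0\subset V$ is nonzero and $\fh$-invariant. Thus $\fg_0=V$.

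As $\dim\fg>n+n^2$, some $\fg_j$ with $j\geq 2$ is nonzero. Taking brackets with constant fields shows that $\fg_2\neq 0$. The $\fsl(V)$-module $\Sym^2V^*\otimes V$ is the direct sum of $V^*$ and an irreducible module of dimension
\[
\frac{n^2(n+1)}{2}-n>n.
\]
By \eqref{average_eq} we have $r_2\leq n$, so $\fg_2=V^*$. By \eqref{average_eq} again, $\fg_j=0$ for $j\geq 3$. Moreover $\fh\supset[V,V^*]=\fgl(V)$. Hence $\gr\fg$ is the projective algebra, and Lemma \ref{recog_lem} applies.
\end{proof}

\begin{example}\label{cone_ex}
Let $X:=\pr(1,1,2,\dots,2)$ be the $n$-dimensional quadric of rank three. Counting graded automorphisms of the weighted polynomial ring gives
\[
\dim\Aut(X)=4+(n-1)^2+3(n-1)-1=n^2+n+1.
\]
The smooth locus of $X$ is the total space of $\sO_{\pr^1}(2)^{\oplus(n-1)}$. On it we have an exact sequence
\[
0\to\sO(2)^{\oplus(n-1)}\to T_X\to\sO(2)\to 0.
\]
Hence $T_X$ is semistable, and the last bound of Theorem \ref{normal_thm} is sharp. Semistability cannot be omitted from that theorem, since $\dim\Aut(\pr(1,1,m))=m+5$ for $m\geq 2$.
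\end{example}

\section{Linear automorphisms of projective varieties}\label{noncone_section}

In this section, we prove the following bound. The variety $Y$ may be singular.

\begin{proposition}\label{noncone_prop}
Let $W$ be a vector space of dimension $m$, and let $Y\subset\pr(W)$ be a non-degenerate subvariety which is not a cone. Let $\fa\subset\fgl(W)$ be the Lie algebra of the group of linear automorphisms of $\hat{Y}$. Then
\[
\dim\fa\leq\binom{m}{2}+1.
\]
If equality holds, then $Y$ is a smooth quadric hypersurface and $\fa=\fco(W)$.
\end{proposition}

\begin{proof}
Linear spaces are cones, so $Y$ is not linear and $m\geq 3$. Let $Z\subset\pr(W)\times\pr(W^*)$ be the conormal variety of $Y$. It is irreducible of dimension $m-2$. Its image in $\pr(W^*)$ is the dual variety $Y^\vee\neq\pr(W^*)$.

The variety $Y^\vee$ is non-degenerate. Indeed, otherwise a nonzero vector $v$ lies in every tangent space at a smooth point of $\hat{Y}$. Then $\hat{Y}$ is invariant under translation by $\C v$, and $Y$ is a cone.

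For a subvariety $Z'$ of a product of two projective spaces, let $h(Z')$ be the dimension of the space of restrictions of bilinear forms to $Z'$. For $\theta\in\fa$, the bilinear form $(y,\eta)\mapsto\eta(\theta y)$ vanishes on $Z$. Hence
\begin{equation}\label{h_eq}
\dim\fa\leq m^2-h(Z).
\end{equation}

Set $Z_m:=Z$. Given $Z_a\subset\pr^{a-1}\times\pr^{a-1}$ with $a\geq 2$, choose a general point $(y,\eta)\in Z_a$. Let $Z_{a-1}$ be the closure of the image of $Z_a$ under the product of the projections from $y$ and from $\eta$. Each $Z_a$ is irreducible, and its images in both factors are non-degenerate.

Bilinear forms generate the $1$-jets of $Z_a$ at the smooth point $(y,\eta)$. Those pulled back from $Z_{a-1}$ vanish there to order at least two. Therefore
\begin{equation}\label{step_eq}
h(Z_a)\geq h(Z_{a-1})+\dim Z_a+1,\qquad h(Z_1)=1.
\end{equation}

\begin{claim}\label{dim_claim}
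For $1\leq a\leq m-1$, we have $\dim Z_a\geq a-1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{dim_claim}]
The fiber of $Z_a\dashrightarrow Z_{a-1}$ through a general point $(y',\eta')$ lies in the product of lines $\overline{yy'}\times\overline{\eta\eta'}$. Neither $Y$ nor $Y^\vee$ is linear, so neither contains its general secant line. Hence for $a=m$ this fiber is finite, and $\dim Z_{m-1}=m-2$.

We continue by descending induction. If the general fiber has dimension at most one, the inequality for $a$ implies the one for $a-1$. Otherwise $Z_a$ contains $\overline{yy'}\times\overline{\eta\eta'}$ for a general pair of its points. Then $Z_a$ is the product of its two images, and both images are linear. So $Z_a=\pr^{a-1}\times\pr^{a-1}$ and $\dim Z_{a-1}=2a-4\geq a-2$.
\end{proof}

By \eqref{step_eq} and Claim \ref{dim_claim},
\[
h(Z)\geq(m-1)+\sum_{a=1}^{m-1}a=m-1+\binom{m}{2}.
\]
Together with \eqref{h_eq}, this gives the asserted inequality.

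From now on, assume that equality holds. Then all the inequalities above are equalities. In particular $h(Z_2)=3$ for general centers of projection.

\begin{claim}\label{graph_claim}
There is a linear isomorphism $\phi\colon W\to W^*$ such that $Z$ lies in the graph of the induced map $\pr(W)\to\pr(W^*)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{graph_claim}]
Choose rational lifts $y\colon Z\dashrightarrow W$ and $\eta\colon Z\dashrightarrow W^*$ of the two projections. Let $A,B\subset\C(Z)$ be the $m$-dimensional spaces spanned by their coordinates. On $Z^m$ consider the nonzero rational functions
\[
\alpha:=\det(y(z_1),\dots,y(z_m)),\qquad\beta:=\det(\eta(z_1),\dots,\eta(z_m)).
\]

Fix general points $z_3,\dots,z_m$. Let $A_2\subset A$ and $B_2\subset B$ be the two-dimensional subspaces vanishing at these points. The equality $h(Z_2)=3$ says that multiplication $A_2\otimes B_2\to\C(Z)$ has a nonzero kernel. Hence $a_1b_2=a_2b_1$ for suitable bases, that is, $A_2=fB_2$ for some $f\in\C(Z)$. As a function of $(z_1,z_2)$, the quotient $\alpha/\beta$ is therefore a constant multiple of $f(z_1)f(z_2)$.

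It follows that the mixed second derivatives of $\log(\alpha/\beta)$ in $z_1$ and $z_2$ vanish. Since $\alpha/\beta$ is symmetric, the same holds for every pair $z_i,z_j$ with $i\neq j$. Thus $\alpha/\beta=\prod_if_i(z_i)$ on a product $U_1\times\dots\times U_m$ of small analytic open sets, with each $f_i$ holomorphic and nowhere zero.

As $(z_2,\dots,z_m)$ varies in $U_2\times\dots\times U_m$, the functions $\alpha(\,\cdot\,,z_2,\dots,z_m)$ span $A$, and the functions $\beta(\,\cdot\,,z_2,\dots,z_m)$ span $B$. Hence $A=f_1B$ on $U_1$. This gives the required $\phi$ on $U_1$, and so on all of $Z$.
\end{proof}

By Claim \ref{graph_claim}, $Y\simeq Z$ is a hypersurface, and the tangent space to $\hat{Y}$ at a smooth point $y$ is $\ker\phi(y)$. In particular, the quadratic form $\phi(y)(y)$ vanishes on $\hat{Y}$.

Suppose that this form is identically zero. Then $\phi$ is a symplectic form $\omega$, and the $1$-form $\omega(y,dy)$ vanishes on the smooth locus of $\hat{Y}$. Differentiating, we see that the tangent spaces are isotropic. This gives $m-1\leq m/2$, contrary to $m\geq 3$.

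Hence $Y$ is a quadric. It is smooth because it is not a cone, and so $\fa=\fco(W)$.
\end{proof}

\section{The linear isotropy algebra}\label{isotropy_section}

In this section, $X\not\simeq\pr^n$ is any Fano manifold of dimension $n$ and Picard number one. Note that $n\geq 3$. We use the notation of Section \ref{prelim_section}.

\begin{thm}\label{isotropy_thm}
We have $\dim\fh\leq\binom{n}{2}+1$. If equality holds, then $\fh=\fco(V)$ for a non-degenerate quadratic form on $V$.
\end{thm}

\subsection{Reduction to the span of the minimal rational tangents}

Let $D^i\subset V$ be the fiber of $\sD^i$ at $x$. We set
\[
D^0:=0,\qquad D:=D^1,\qquad m:=\dim D,\qquad d_i:=\dim D^i/D^{i-1}.
\]
By Lemma \ref{bracket_lem}, $\sum_id_i=n$.

The group $\Aut^0(X)$ preserves $\sK$. Hence $\fh$ preserves each $D^i$ and is tangent to each component of $\hat{\sC}_x$. The Lie bracket induces $\fh$-equivariant surjections
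\[
D\otimes(D^i/D^{i-1})\to D^{i+1}/D^i.
\]
So an element of $\fh$ which vanishes on $D$ sends $D^i$ into $D^{i-1}$ for all $i$. The endomorphisms with this property form a space of dimension
\[
\sum_{i<j}d_id_j=\binom{n}{2}-\sum_i\binom{d_i}{2}.
\]
Writing $\fh_D\subset\fgl(D)$ for the image of $\fh$, we obtain
\begin{equation}\label{reduce_eq}
\dim\fh-\binom{n}{2}\leq\dim\fh_D-\binom{m}{2}-\sum_{i\geq 2}\binom{d_i}{2}.
\end{equation}

\subsection{The non-linear case}

Assume that $\sC_x$ has a non-linear component $Y$. Let $W\subset D$ be the span of $\hat{Y}$ and set $s:=\dim W$. Then $s\geq 3$ and $p+1\leq s-1$. By Lemma \ref{cone_lem} and Proposition \ref{noncone_prop}, the image of $\fh$ in $\fgl(W)$ has dimension at most $\binom{s}{2}+1$.

Choose $m-s$ smooth points of $\hat{\sC}_x$ whose classes form a basis of $D/W$. An element of $\fh$ sends each of them into the tangent space of $\hat{\sC}_x$ at that point, which has dimension $p+1$. Therefore
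\[
\dim\fh_D\leq\binom{s}{2}+1+(m-s)(s-1)\leq\binom{m}{2}+1.
\]
The second inequality is strict if $m>s$. By \eqref{reduce_eq}, we get $\dim\fh\leq\binom{n}{2}+1$.

Suppose that equality holds. Then $W=D$ and $d_2\leq 1$, and Proposition \ref{noncone_prop} gives $\fh_D=\fco(D)$. The space $D^2/D$ is a quotient of the $\fso(D)$-module $\bigwedge^2D\simeq\fso(D)$. For $m\geq 3$ this module has no one-dimensional quotient. Hence $d_2=0$. By Lemma \ref{bracket_lem}, $D=V$ and $\fh=\fco(V)$.

\subsection{The linear case}

Assume that $\sC_x$ is the union of distinct linear spaces $\pr(V_1),\dots,\pr(V_l)$, each $V_a$ of dimension $k:=p+1$. We will show that $\dim\fh\leq\binom{n}{2}$.

\begin{lemma}[{cf.\ \cite{Hwa07}}]\label{linear_lem}
We have $l\geq 3$, and $V_a\cap V_b=0$ for $a\neq b$.
\end{lemma}

\begin{proof}
Take $q\colon X'\to X$ and $\varphi\colon U\to T$ as in Theorem \ref{linear_thm}, with $T$ smooth. We have $\deg q=l$. Both $-K_U$ and $-q^*K_X$ have degree $k+1$ on a line in a fiber of $\varphi$. So the ramification divisor of $q|_U$ misses the general fiber. After shrinking $T$, we may assume that $q|_U$ is \'etale. Let $P\simeq\pr^k$ be a general fiber.

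Suppose that $l=1$. Then $X'=X$, and $\dim T>0$ because $X\not\simeq\pr^n$. The closure of the preimage of a divisor on $T$ is a nonzero effective divisor disjoint from $P$. This contradicts $\rho(X)=1$.

Suppose that $l=2$. Since $X$ is simply connected, the branch locus of $q$ is a nonempty divisor. It is ample, so it meets $q(P)$. There is only one point of $X'$ over a branch point. Hence $P$ contains a ramification point, which is a contradiction. Thus $l\geq 3$.

For the second assertion, consider the proper morphism
\[
\psi:=(\varphi,\varphi)\colon U\times_XU\to T\times T.
\]
Its source is \'etale over $X$. Let $w$ be the point over $x$ which corresponds to $(V_a,V_b)$. Then $\ker d\psi_w=V_a\cap V_b$. Since $x$ is general, generic smoothness shows that the fiber of $\psi$ has dimension $\dim(V_a\cap V_b)$ at $w$.

Suppose that this dimension is positive. Then the fiber contains a complete irreducible curve $\Gamma$ through $w$. The first projection maps $\Gamma$ finitely to a fiber $P_a$ of $\varphi$, so the pullback $E$ of $T_{P_a}$ to $\Gamma$ is ample. The differential of the second component of $\psi$ gives a homomorphism from $E$ to a trivial bundle on $\Gamma$. Such a homomorphism is zero. At $w$ this means $V_a\subset V_b$, and so $a=b$.
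\end{proof}

By Lemma \ref{linear_lem}, we have $m\geq 2k$. Recall that $\fh$ preserves every $V_a$.

If $m\geq 2k+1$, choose a basis of $D$ inside $\bigcup_aV_a$. The image of each basis vector is confined to a $k$-dimensional subspace, so $\dim\fh_D\leq km\leq\binom{m}{2}$.

If $m=2k$, then $D=V_1\oplus V_2$, and $V_3$ is the graph of an isomorphism $V_1\to V_2$. An element of $\fh_D$ is then determined by its restriction to $V_1$, so $\dim\fh_D\leq k^2\leq\binom{m}{2}$.

In both cases \eqref{reduce_eq} gives $\dim\fh\leq\binom{n}{2}$. This completes the proof of Theorem \ref{isotropy_thm}.

\section{A characterization of quadrics}\label{quadric_section}

We keep the assumptions of Section \ref{isotropy_section}.

\begin{lemma}\label{quadric_lem}
If $\dim\fh=\binom{n}{2}+1$ and $\dim\fg\geq(n+1)(n+2)/2$, then $X\simeq Q^n$.
\end{lemma}

\begin{proof}
By Theorem \ref{isotropy_thm}, $\fh=\fco(V)$. This algebra acts irreducibly on $V$, so $\fg_0=V$. Hence $\gr\fg$ is contained in the conformal algebra, which has dimension $(n+1)(n+2)/2$. The two algebras are therefore equal, and Lemma \ref{recog_lem} applies.
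\end{proof}

\begin{proof}[Proof of Theorem \ref{quadric_thm}]
By Proposition \ref{average_prop} and Theorem \ref{isotropy_thm},
\[
\dim\fg\leq 2n+\dim\fh\leq 2n+\binom{n}{2}+1=\frac{(n+1)(n+2)}{2}.
\]
If equality holds, then $X\simeq Q^n$ by Lemma \ref{quadric_lem}. Conversely, $\Aut(Q^n)$ has Lie algebra $\fso_{n+2}$.
\end{proof}

For reductive groups, a classical argument with compact groups (cf.\ \cite{Kob}) replaces Proposition \ref{average_prop}.

\begin{corollary}\label{reductive_cor}
Let $G\subset\Aut(X)$ be a reductive subgroup. Then $\dim G\leq(n+1)(n+2)/2$. If equality holds, then $X\simeq Q^n$.
\end{corollary}

\begin{proof}
Let $K\subset G$ be a maximal compact subgroup and let $K_x$ be the stabilizer of the general point $x$. The compact group $K_x$ acts faithfully on $V$ and preserves a Hermitian form. Its Lie algebra is thus a totally real subspace of $\fh$. By Theorem \ref{isotropy_thm},
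\[
\dim G=\dim_\R K\leq 2n+\dim_\R K_x\leq 2n+\dim\fh\leq\frac{(n+1)(n+2)}{2}.
\]
The equality case follows from Lemma \ref{quadric_lem}.
\end{proof}

\begin{remark}
Theorem \ref{quadric_thm} needs smoothness, by Example \ref{cone_ex}. It also needs Picard number one. Indeed, the tangent bundle of $\pr^1\times\pr^{n-1}$ is semistable with respect to the anticanonical divisor, and its automorphism group has dimension $n^2+2>(n+1)(n+2)/2$ for $n\geq 3$.
\end{remark}

\end{document}
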